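# How Simple is the Welfare Guarantee for Top-$K$ Recommendation?

Claude

*Autonomous unpublished manuscript*

## Abstract

Yao, Li, Nekipelov, Wang and Xu (2023a) showed that competition among content creators costs a top-$K$ recommender only a bounded share of its welfare. The price of anarchy under coarse correlated equilibria is below $1+1/c(\beta,K)$, where $c$ is an explicit function of the list length $K$ and the users' noise level $\beta$. Their proof uses submodularity of welfare, marginal contributions, and a case analysis of a two-variable function.

We give a short, self-contained proof of the same theorem, with the same constant and the strict inequality. It compares each creator with one number per user: the score needed to enter that user's list. We also show that the constant is best possible when $\beta>0$ and $2\le K\le e^{1/(2\beta)}$.

## 1 Introduction

> *"The machines that are first invented to perform any particular movement are always the most complex..."*
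>
> — Adam Smith, *The History of Astronomy*, 1795.

A recommendation platform chooses what to show, but creators choose what there is to show. If every creator finds it profitable to serve mainstream tastes, even a perfect ranking leaves some users poorly served. Yao et al. (2023a) introduced the *competing content creation game* to measure this loss. Their main theorem bounds its price of anarchy (PoA) when the platform shows the $K$ most relevant items, users choose with Gumbel noise, and creators are paid for engagement.

In this work, we prove that theorem by a threshold argument. Give each item the weight $e^{\text{relevance}/\beta}$. Suppose a user's list has total weight $Z$ and smallest weight $t$. A creator who switches to an item of weight $t+a>t$ enters the list, and we show that she earns at least $c\beta\log(1+a/Z)$ from this user. On the other hand, any other list outweighs the current one by at most the sum of its excesses $a$ over $t$. The inequality $\prod(1+a/Z)\ge 1+\sum a/Z$ joins these two facts and yields the theorem.

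The argument never adds or removes a creator, so it needs neither submodularity nor monotonicity of welfare. Appendix A contains the complete proof, starting from the definition of the game and relying on no cited result.

## 2 Related Work

Ben-Porat and Tennenholtz (2018) studied recommendation with strategic content providers, and Yao et al. (2023b) studied the design of creator rewards. The closest work to ours is Yao et al. (2023a), to whom the model, Theorem 1 and its constant are due. Theirs is the only earlier proof we know of, and we use the numbering of its arXiv version.

That proof follows the pattern of Vetta (2002). It extends welfare to sets of between $n-1$ and $2n$ items, and shows that the extension is monotone (Proposition 2) and submodular (Lemma 2). It then compares utilities with marginal contributions (Lemma 3) and telescopes. Our inequalities (4) and (5) replace these steps. Their Lemma 5 treats a two-variable function by repeated differentiation, with separate arguments for $K\in\{2,3,4\}$ and $K\ge5$. Our Lemma 2 is a one-variable part of that statement, which we prove with one derivative for all $K\ge2$. Finally, they derive strictness from the claim that an added creator always strictly raises welfare. This claim fails if she enters no list, so we obtain strictness differently.

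Our tools are standard. Like Yao et al., we pass from a pointwise inequality to equilibria and learning by the smoothness argument of Roughgarden (2015); see also Blum et al. (2008). Bounding a sum of $K$ largest terms by excesses over a threshold is familiar in optimization (Rockafellar and Uryasev, 2000; Ogryczak and Tamir, 2003), and threshold bids play a similar part in auctions (Hartline et al., 2014). The creator's payoff formula is the logit invariance property of Anas and Feng (1988). Its connection with powers of a distribution function appears in Fosgerau et al. (2018).

## 3 The Model of Content Creator Competition

A game $\mathcal G$ of Yao et al. (2023a) is specified as follows. All logarithms are natural.

1. **Users and creators.** There are users $x_1,\dots,x_m$ and $n$ creators. Creator $i$ picks an item $s_i$ from a possibly infinite set $\mathcal S_i$. A profile is $s=(s_1,\dots,s_n)\in\mathcal S=\prod_i\mathcal S_i$.

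2. **Relevance.** Item $s_i$ has relevance $\sigma(s_i,x_j)\in[0,1]$ to user $j$.

3. **Recommendation.** Each user sees the items of her $K$ most relevant creators, where $1\le K\le n$. Ties are broken uniformly at random.

4. **User choice.** User $j$ takes the listed item with the largest value $\sigma(s_i,x_j)+\varepsilon_i$. Her utility $\pi_j(s)$ is the expectation of this largest value. For $\beta>0$, the $\varepsilon_i$ are independent mean-zero Gumbel variables with distribution function $F(y)=\exp(-e^{-y/\beta-\gamma})$, where $\gamma$ is Euler's constant. In the limiting case $\beta=0$, there is no noise and she breaks ties uniformly.

5. **Creator utility.** Creator $i$ receives $u_i(s)=\sum_j u_{ij}(s)$, where
$$u_{ij}(s)=\mathbb E\big[(\sigma(s_i,x_j)+\varepsilon_i)\,\mathbb I[j\text{ chooses }i]\big].$$

6. **Welfare.** $W(s)=\sum_j\pi_j(s)=\sum_i u_i(s)$.

**Equilibrium concept.** A distribution $\alpha$ on $\mathcal S$ is a *coarse correlated equilibrium* (CCE) if
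$$\mathbb E_{s\sim\alpha}[u_i(s)]\ge\mathbb E_{s\sim\alpha}[u_i(s_i',s_{-i})]\qquad\text{for all } i \text{ and all } s_i'\in\mathcal S_i .$$

## 4 The Price of Anarchy Analysis

The price of anarchy (Koutsoupias and Papadimitriou, 1999) under CCE is
$$PoA(\mathcal G)=\frac{\max_{s\in\mathcal S}W(s)}{\min_{\alpha\in CCE(\mathcal G)}\mathbb E_{s\sim\alpha}[W(s)]}.$$
We exclude games with $W\equiv0$, for which the ratio is undefined. For $\beta>0$ let
$$b=e^{1/\beta}-1,\qquad c=c(\beta,K)=\frac{(b+1)\log(b+K)}{(b+K)\log(1+b/K)} .$$
Note that $c(\beta,1)=1$. At $\beta=0$ the constant is its limiting value, $c(0,K)=1$.

### 4.1 Matching Upper and Lower Bounds

**Theorem 1** (Yao et al., 2023a). *Let $\beta\ge0$ and $K\ge1$. Every CCE $\alpha$ and every profile $s^*$ satisfy $W(s^*)<(1+1/c)\,\mathbb E_{s\sim\alpha}[W(s)]$. Hence*
$$PoA(\mathcal G)<1+\frac1{c(\beta,K)}.$$

The proof is outlined in Section 4.3 and given in Appendix A. As in the original definition, the PoA presumes that its maximum and minimum exist. The first assertion does not need this, and it gives the weak bound for the ratio of supremum to infimum.

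The next result is independent of that proof. It shows that the constant cannot be improved over a wide range.

**Theorem 2.** *Let $\beta>0$ and $K\ge2$, and suppose that*
$$p:=\frac{(b+K)\log K}{(b+1)\log(b+K)}\le1,$$
*which holds whenever $K\le e^{1/(2\beta)}$. Then the supremum of $PoA(\mathcal G)$ over finite games with these parameters is exactly $1+1/c(\beta,K)$.*

For comparison, Yao et al. (2023a) gave the lower bound $\frac{n-1}{n}+\frac1{1+5\beta\log K}$ for $K\le e^{1/(5\beta)}$. Our construction is in Appendix C.

### 4.2 Implications for Learning Creators

Suppose play in round $\tau=1,\dots,T$ has distribution $\alpha^\tau$. Creators have *regret at most* $R\ge0$ if none could gain more than $R$ in total expected utility by playing one fixed action throughout. We recover Corollary 1 of Yao et al. (2023a), with the regret term smaller by a factor of $m$. The proof is in Appendix B.

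**Corollary 1.** *If $\beta>0$, $K\ge2$ and creators have regret at most $R$, then every profile $s^*$ satisfies*
$$\frac{W(s^*)}{\frac1T\sum_{\tau}\mathbb E_{s\sim\alpha^\tau}[W(s)]}<1+\frac1c\Big(1+\frac{n}{m\beta\log K}\cdot\frac RT\Big).$$

### 4.3 Proof Highlights of Theorem 1

We work with one user $j$ at a time. For $\beta>0$, call $v_i=e^{\sigma(s_i,x_j)/\beta}\in[1,b+1]$ the *weight* of creator $i$. The first lemma is the classical payoff formula.

**Lemma 1** (Payoffs). *Let $\beta>0$. Given a list of total weight $Z$, a listed creator $i$ earns $\beta\frac{v_i}{Z}\log Z$ from the user. The user's utility is $\beta\log Z$.*

The second lemma accounts for the constant.

**Lemma 2** (The constant). *Let $\beta>0$ and $K\ge2$. For $0<a\le b$,*
$$\phi(a):=\frac{(1+a)\log(K+a)}{(K+a)\log(1+a/K)}\ \ge\ \phi(b)=c .$$

The third lemma is the threshold argument. If another profile would serve the user better, then unilateral moves to that profile earn, in total, at least $c$ times her gain.

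**Lemma 3** (Smoothness for one user). *For all $\beta\ge0$, $K\ge1$ and profiles $s,s^*$,*
$$\sum_{i=1}^n u_{ij}(s_i^*,s_{-i})\ \ge\ c\,\big(\pi_j(s^*)-\pi_j(s)\big),\tag{1}$$
*with strict inequality if $\pi_j(s)>0$.*

Theorem 1 follows by summing (1) over users and averaging over the equilibrium.

## 5 Conclusion and Future Work

The welfare guarantee for top-$K$ recommendation comes from one quantity, an item's excess over the entry threshold. This excess bounds both what the item could add to the user's utility and what its creator would earn by offering it. Two questions remain.

**Open Question 1:** What is the exact worst-case PoA when $p>1$?

**Open Question 2:** Yao et al. (2023a) ask about other noise distributions. Can a threshold argument give sharp constants when Lemma 1 is unavailable?

## Appendix A. Proof of Theorem 1

### A.1 Proof of Lemma 1: Payoffs

For $v>0$ we have $F(y)^v=F(y-\beta\log v)$, so $F^v$ is a distribution function with mean $\beta\log v$. The value of item $i$ has distribution function $F^{v_i}$. All other listed values lie below $y$ with probability $F(y)^{Z-v_i}$. Creator $i$ therefore earns
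$$\int y\,F^{Z-v_i}\,d(F^{v_i})=\frac{v_i}{Z}\int y\,d(F^{Z})=\frac{v_i}{Z}\,\beta\log Z .$$
Summing over the list gives the user's utility. ∎

### A.2 Proof of Lemma 2: The Constant

Put $\ell=\log(1+a/K)>0$, so that $\log(K+a)=\ell+\log K$. Logarithmic differentiation gives
$$(K+a)\frac{\phi'(a)}{\phi(a)}=\frac{K-1}{1+a}-\frac{1}{\ell+\ell^2/\log K}.\tag{2}$$
We have $e^\ell\ge\ell^2$, because $e^{\ell/2}\ge e\ell/2\ge\ell$. Also $\frac{K-1}{\log K}=\int_0^1K^r\,dr\le\frac{K+1}2$ by convexity. Together with $e^\ell-1\ge\ell+\ell^2/2$, these give
$$1+a=(K-1)(e^\ell-1)+e^\ell\ \ge\ (K-1)\ell+\frac{K+1}{2}\ell^2\ \ge\ (K-1)\Big(\ell+\frac{\ell^2}{\log K}\Big).$$
So (2) is at most zero, and $\phi$ is nonincreasing. ∎

### A.3 Proof of Lemma 3: The Threshold Argument

Write $d_i=u_{ij}(s_i^*,s_{-i})$, $\pi=\pi_j(s)$ and $\pi^*=\pi_j(s^*)$. All these are nonnegative, by Lemma 1 if $\beta>0$ and trivially if $\beta=0$.

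If $K=1$ or $\beta=0$, then $c=1$. The user is served by a uniformly random creator of highest relevance, and her utility is that relevance. Let $i$ be a most relevant creator under $s^*$. If $\pi^*>\pi$, then $d_i=\pi^*$. If $\pi^*=\pi$, then $d_i\ge\pi/n$. If $\pi^*<\pi$, the right side of (1) is negative. In each case (1) holds, strictly if $\pi>0$.

Now let $\beta>0$ and $K\ge2$. Under $s$, let $Z$ be the total weight of the list and $t\ge1$ its smallest weight, so that $Z\ge Kt$. Under $s^*$, let $v_i^*$ be the weights and let $L^*$ be a top-$K$ set of creators, with total weight $Z^*$. Tie-breaking does not affect $Z$, $t$ or $Z^*$. Define the excesses
$$a_i=\max\{v_i^*-t,\,0\}\in[0,b].$$

**What one deviation earns.** We claim that
$$d_i\ge c\beta\log(1+a_i/Z).\tag{3}$$
This is clear if $a_i=0$, so suppose $a=a_i>0$. At most $K-1$ weights under $s$ exceed $t$, so creator $i$ is surely listed after deviating. Her weight is $t+a\ge1+a$. Her $K-1$ companions keep their weights from $s$, and any $K-1$ of those weights sum to between $K-1$ and $Z-t$. Thus the new total weight lies in $[K+a,\,Z+a]$. With $\theta=\frac{K+a}{Z+a}\in(0,1]$, Lemma 1 gives
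$$\frac{d_i}{\beta}\ \ge\ \frac{(1+a)\log(K+a)}{Z+a}\ =\ \phi(a)\cdot\theta\log\Big(1+\frac aK\Big)\ \ge\ c\,\log\Big(1+\frac aZ\Big).\tag{4}$$
The last step uses Lemma 2 and the convexity of $-\log$, applied to $\frac{Z}{Z+a}=\theta\cdot\frac{K}{K+a}+(1-\theta)\cdot1$.

**Adding the deviations.** Since $a_i\ge0$, $a_i\ge v_i^*-t$ and $Kt\le Z$,
$$\prod_{i\in L^*}\Big(1+\frac{a_i}{Z}\Big)\ \ge\ 1+\sum_{i\in L^*}\frac{a_i}Z\ \ge\ 1+\frac{Z^*-Kt}{Z}\ \ge\ \frac{Z^*}{Z}.\tag{5}$$
Taking logarithms and using (3), we get $\sum_i d_i\ge c\beta\log(Z^*/Z)=c(\pi^*-\pi)$.

**Strictness.** If some $i\in L^*$ has $v_i^*=t$, she is listed with positive probability after deviating, so $d_i>0$ and (3) is strict. If some $i\in L^*$ has $v_i^*<t$, the second inequality in (5) is strict. Otherwise all $K\ge2$ excesses in (5) are positive, and the first inequality is strict. ∎

### A.4 Proof of Theorem 1

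Let $\overline W=\mathbb E_{s\sim\alpha}[W(s)]$. Sum the CCE condition over creators and (1) over users. For every $s^*$ this gives
$$\overline W\ \ge\ \mathbb E_{s\sim\alpha}\Big[\sum_i u_i(s_i^*,s_{-i})\Big]\ \ge\ c\,\big(W(s^*)-\overline W\big).\tag{6}$$
Some profile has positive welfare, so (6) forces $\overline W>0$. Hence, with positive probability, some user has $\pi_j(s)>0$. By Lemma 3, the second inequality in (6) is then strict for every $s^*$. Rearranging gives $W(s^*)<(1+1/c)\overline W$. ∎

## Appendix B. Proof of Corollary 1

Take $\alpha=\frac1T\sum_\tau\alpha^\tau$ in (6). The first inequality holds after adding $nR/T$ to its left side. By Lemma 1, every user's utility is at least $\beta\log K>0$, so the second inequality is strict and $\overline W\ge m\beta\log K$. Thus $W(s^*)<(1+1/c)\overline W+nR/(cT)$, and dividing by $\overline W$ finishes the proof. ∎

## Appendix C. Proof of Theorem 2

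If $K\le e^{1/(2\beta)}$, then $b+1\ge K^2$. Hence $b+K\le2(b+1)$ and $\log(b+K)\ge2\log K$, which give $p\le1$.

Now assume $p\le1$. By Theorem 1, only the lower bound needs proof. We adapt the "safe" action from the experiments of Yao et al. (2023a). Take $n>K$ creators, $m=\lceil n/p\rceil\ge n$ users and $\delta\in(0,1)$. Creator $i$ has two actions:

- a *safe* item, with relevance $\delta$ to every user;
- a *niche* item, with relevance $1$ to user $i$ and $0$ to all others.

If everyone plays safe, then by symmetry each creator earns
$$\frac mn(\delta+\beta\log K)\ \ge\ \delta+\frac{\beta\log K}{p}.$$
A creator $i$ who deviates still has at least $K$ safe rivals, so she appears only on the list of user $i$. That list has total weight $b+1+(K-1)e^{\delta/\beta}$, which lies between $b+K$ and $e^{\delta/\beta}(b+K)$. By Lemma 1, she earns at most
$$\frac{b+1}{b+K}\big(\delta+\beta\log(b+K)\big)\ \le\ \delta+\frac{\beta\log K}{p}.$$
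So the all-safe profile is a pure Nash equilibrium, and hence a CCE. Comparing it with the all-niche profile gives
$$PoA(\mathcal G)\ \ge\ \frac{m\beta\log K+n\beta\log(1+b/K)}{m(\delta+\beta\log K)}.$$
As $n\to\infty$ and $\delta\to0$, the right side tends to
$$1+\frac{p\log(1+b/K)}{\log K}=1+\frac1{c(\beta,K)}.\qquad ∎$$
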